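\documentclass{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\QMF}{QMF}
\DeclareMathOperator{\QMC}{QMC}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\val}{val}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A Max-Flow Min-Cut Theorem for Tensor Networks of Arbitrary Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

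\begin{document}

\maketitle

\begin{abstract}
  The quantum max-flow of a tensor network is the largest rank that its
  contraction can have. It is at most the quantum min-cut, and it can be smaller
  when the bond dimensions are not powers of a single integer. We prove a
  max-flow min-cut theorem for general bond dimensions whose error does not
  depend on the graph. Suppose that all bond dimensions are at least a
  sufficiently large number $D$, and let $\epsilon = D^{-1/40}$. Then the max-flow
  is at least the min-cut obtained after multiplying every bond dimension by
  $1-\epsilon$. Moreover, max-flow and min-cut are \emph{exactly} equal whenever
  some cut stays minimal under all perturbations of the bond dimensions by
  factors of up to $1+\epsilon$. Both statements fail for $\epsilon = D^{-2}/30$,
  so the dependence on $D$ is best possible up to the exponent. We also show that
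  routing subsystems along paths, the method behind earlier constructions, cannot
  reach this accuracy.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The max-flow min-cut theorem \cite{FF56,EFS56} has several quantum counterparts.
The one for tensor networks was conjectured by Calegari, Freedman, and Walker in
their work on topological quantum field theories \cite{CFW10}, and was developed
by Cui, Freedman, Sattath, Stong, and Minton \cite{CFS16}. It is connected to
holography \cite{HNQ16}, entanglement distribution \cite{CJYZ16,Yu21}, the
compression of quantum states \cite{BYC20}, and quiver representations
\cite{GLS24}. Recently, Spitzer and Nechita proved a counterpart for quantum
graphs, in which equality is obtained by relaxing the notion of a cut. They ask
whether a relaxation can do the same for tensor networks
\cite[Section 4.3]{SN26}. That question is our starting point.

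A \emph{tensor network} is a graph $G$ with a source and a sink, whose edges carry
bond dimensions $d_e$. Placing a tensor at every other vertex and contracting
gives a linear map from the source to the sink. Its largest possible rank is the
\emph{quantum max-flow} $\QMF(G,d)$. The map factors through every cut, so its
rank is at most the \emph{quantum min-cut} $\QMC(G,d)$, the smallest product of
bond dimensions over a cut. Equality holds if all $d_e$ are powers of one integer,
but it fails in general \cite{CFS16}.

For general bond dimensions, the lower bounds we know of are of two kinds. The
first kind rounds every $d_e$ down to a power of a fixed base, which gives
$\QMC(G,d/2) \leq \QMF(G,d)$; see \cite{CFS16,CJYZ16,BYC20}. This holds on every
graph, but it loses a constant factor on each edge of the cut, however large the
bond dimensions are. The second kind fixes the graph and lets the bond dimensions
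grow. Yu \cite{Yu21} showed that $\QMF(G,nd) = \QMC(G,nd)$ for infinitely many
$n$, and that the ratio tends to $1$. Hastings \cite{Has17} proved convergence of
the ratio for equal bond dimensions and identical tensors, a setting in which
equality can fail infinitely often \cite{GLW18}. In these results the required
bond dimension depends on the graph. Likewise, the moment estimates for random
tensor networks in \cite{HNQ16,CLP22} have error terms that sum over cuts. The
behaviour of large networks with fixed, relatively prime bond dimensions was left
open in \cite[Section 1]{CFS16}. The difficulty is that a small rounding loss at
each vertex may accumulate over an unbounded number of vertices.

We show that it does not accumulate. The statement and its proof rest on four
notions.
\begin{enumerate}
  \item \textbf{Relaxed Cuts.} Cuts in which an edge costs $(1-\epsilon)d_e$
    instead of $d_e$. The smallest such cost is $\QMC(G,(1-\epsilon)d)$.
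  \item \textbf{Stable Cuts.} A cut is \emph{$\epsilon$-stable} if it remains a
    minimum cut whenever each bond dimension is multiplied by a factor between
    $(1+\epsilon)^{-1}$ and $1+\epsilon$. This adapts a notion of Bilu and Linial
    \cite{BL12}.
  \item \textbf{Sectors.} Passing labels along paths from source to sink splits a
    network into a direct sum of smaller networks. Generic tensors are optimal in
    all of them at once. We may therefore route each sector differently, although
    no vertex sees all of the labels.
  \item \textbf{Dyadic Flows.} Classical flows for the capacities $\log_2 d_e$,
    with finitely many binary digits. One splitting removes the last digit of such
    a flow on all edges simultaneously. When no digits are left, the flow can be
    realised by qubits.
\end{enumerate}
Since the paths are chosen afresh in every sector, the cost of the splittings on
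an edge can be bounded in terms of that edge alone. This leads to our main result.

\begin{restatable}[Uniform Quantum Max-Flow Min-Cut]{theorem}{thmmain}\label{thm:main}
  There is an absolute constant $D_0$ with the following property. Let
  $D \geq D_0$ and $\epsilon = D^{-1/40}$, and let $(G,d)$ be any tensor network
  whose bond dimensions are all at least $D$.
  \begin{enumerate}
    \item[(i)] We have
      $\QMC\bigl(G,(1-\epsilon)d\bigr) \leq \QMF(G,d) \leq \QMC(G,d)$.
    \item[(ii)] If $(G,d)$ has an $\epsilon$-stable cut, then
      $\QMF(G,d) = \QMC(G,d)$.
  \end{enumerate}
\end{restatable}

There is no assumption on the size, the degrees, or the geometry of the graph, and
none on the arithmetic or the relative sizes of the bond dimensions. The theorem
is not an exact formula for every network. It says that a slight relaxation of the
cut always gives a lower bound, and that every failure of equality comes from a
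near-tie between two cuts.

\smallskip

We then turn to examples. For random bond dimensions, max-flow equals min-cut with
high probability. The bridge graph shows that the exponent $1/40$ cannot be
replaced by any number larger than $2$. Finally, we study solutions that merely
route subsystems along paths. They achieve a relative loss of $o(1)$ per cut edge
on all graphs, which gives a uniform min-cut formula for the maximal entanglement
entropy. However, the divisor bound prevents them from achieving a polynomially
small loss.

\medskip

Section~\ref{sec:prelims} fixes notation and recalls the facts on classical flows
that we use. Section~\ref{sec:sectors} introduces wirings and sectors.
Section~\ref{sec:large} carries out the induction over binary digits and ends with
the proof of Theorem~\ref{thm:main}. The examples are in
Section~\ref{sec:examples}, and Section~\ref{sec:conclusion} lists what remains
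open.

\section{Preliminaries}\label{sec:prelims}

Logarithms are to base $2$, and $[n] = \{1,\dots,n\}$. Graphs are finite and
undirected. They may have parallel edges but no loops. For a set $A$ of vertices,
$\delta(A)$ is the set of edges with exactly one endpoint in $A$, and we write
$\delta(v)$ for $\delta(\{v\})$. Symmetric difference is denoted by $\sd$.

\subsection{Tensor Networks}

We use the model with independent tensors, called Version I in \cite{CFS16}. All
input legs are attached to one source vertex and all output legs to one sink
vertex.

\begin{definition}
  A \emph{tensor network} $(G,d)$ is a graph $G=(V,E)$ with distinct vertices $s$
  and $t$, together with positive integers $(d_e)_{e\in E}$. The vertices other
  than $s,t$ are \emph{inner}, and the edges in $\delta(s)$ are \emph{source
  edges}. An \emph{assignment} $T$ consists of a function
  $T_v \colon \prod_{e\in\delta(v)}[d_e] \to \C$ for each inner vertex $v$. Its
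  \emph{contraction} is the linear map
  \[
    M(T)\colon \bigotimes_{e\in\delta(s)}\C^{d_e} \to
    \bigotimes_{e\in\delta(t)}\C^{d_e},
    \qquad
    M(T)_{\beta,\alpha} = \sum_{\omega}\ \prod_{v \text{ inner}}
    T_v\bigl(\omega|_{\delta(v)}\bigr),
  \]
  where $\omega\in\prod_{e\in E}[d_e]$ ranges over the tuples that restrict to
  $\alpha$ on $\delta(s)$ and to $\beta$ on $\delta(t)$. The largest rank of
  $M(T)$ is denoted by $\QMF(G,d)$. The network is \emph{injective} if some $M(T)$
  is injective.
\end{definition}

\begin{definition}
  A \emph{cut} is a set $A\subseteq V$ with $s\in A$ and $t\notin A$. For positive
  real numbers $(d_e)_{e\in E}$, we set
  \[
    \capa_d(A) = \prod_{e\in\delta(A)} d_e,
    \qquad\qquad
    \QMC(G,d) = \min_A \capa_d(A).
  \]
  The cut $A$ is \emph{$\epsilon$-stable} if every cut $B$ satisfies
  \[
    \capa_d(B) \geq (1+\epsilon)^{|\delta(A)\sd\delta(B)|}\capa_d(A).
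  \]
\end{definition}

This agrees with the description in the introduction, because the worst
perturbation raises the dimensions on $\delta(A)$ and lowers all others.

Given a cut $A$, let $G/A$ be obtained by merging $A$ into the source, and let
$G/A^c$ be obtained by merging $V\setminus A$ into the sink. Loops are discarded.
The following facts are standard, cf.\ \cite[Section 3]{CFS16}.

\begin{lemma}\label{lem:basic}
  Let $(G,d)$ be a tensor network.
  \begin{enumerate}
    \item The assignments of maximal rank form a non-empty Zariski-open set.
    \item $\QMF(G,d)$ is non-decreasing in each $d_e$. An injective network stays
      injective if dimensions are decreased on source edges or increased on other
      edges.
    \item For every cut $A$, we have $M_G(T) = M_{G/A}(T)\,M_{G/A^c}(T)$. The two
      factors involve disjoint sets of tensors, and the intermediate space has
      dimension $\capa_d(A)$. In particular, $\QMF(G,d)\leq\QMC(G,d)$.
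  \end{enumerate}
\end{lemma}

\begin{proof}
  The minors of $M(T)$ are polynomials in $T$, which gives the first claim. For
  the second, pad the tensors with zeros when a dimension increases, and restrict
  $M(T)$ to a subspace when a source dimension decreases. For the third, perform
  the summation over the indices on $\delta(A)$ last.
\end{proof}

\subsection{Classical Flows}

Fix an orientation of the edges in which all source edges point away from $s$. A
\emph{flow} is a vector $f\in\R^E$ that is conserved at every inner vertex. A
negative entry describes flow against the orientation. The \emph{value} of $f$ is
$\val f = \sum_{e\in\delta(s)} f_e$. Paths and cycles are simple, and we identify
them with their signed incidence vectors. We need three classical facts, see
\cite{AMO93}.

\begin{enumerate}
  \item[(F1)] \emph{Duality.} For capacities $c_e\geq0$, there is a flow with
    $|f_e|\leq c_e$ for all $e$ and $\val f = \min_A\sum_{e\in\delta(A)}c_e$.
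  \item[(F2)] \emph{Decomposition.} An integer flow $f$ is a sum of cycles and of
    $|\val f|$ paths between $s$ and $t$, all of which traverse edges only in the
    direction of $f$. If $f_e\geq0$ on all source edges, then the paths run from
    $s$ to $t$ and the cycles avoid $s$.
  \item[(F3)] \emph{Rounding.} For every flow $g$, there is an integer flow $h$
    with $|h_e-g_e|<1$ for all $e$ and $|\val h-\val g|<1$.
\end{enumerate}
The last fact is the integrality theorem for circulations, applied after adding an
edge from $t$ to $s$.

\section{Wirings and Sectors}\label{sec:sectors}

We use paths in two ways. They may carry tensor factors of the bond spaces, or
they may carry labels of direct summands. Given a list $P_1,\dots,P_k$ of
$s$-$t$-paths, possibly with repetitions, we write $J_e$ for the set of indices
$j$ such that $P_j$ uses the edge $e$.

\subsection{Wirings}

The first construction underlies \cite[Theorem 3.8]{CFS16} and \cite{Yu21}.

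\begin{definition}
  A \emph{wiring} of $(G,d)$ is a list of $s$-$t$-paths $P_1,\dots,P_k$ together
  with positive integers $q_1,\dots,q_k$ such that $\prod_{j\in J_e}q_j\leq d_e$
  for all $e$. Its \emph{rank} is $R=q_1\cdots q_k$.
\end{definition}

\begin{lemma}\label{lem:wiring}
  Given a wiring of rank $R$, there is an assignment such that $M(T)$ is a
  $\{0,1\}$-matrix with at least $R$ ones, no two of which share a row or a column.
\end{lemma}

\begin{proof}
  Edges from $s$ to $t$ tensor $M(T)$ with an identity matrix, so we may assume
  that there are none. Choose injections
  $\iota_e\colon\prod_{j\in J_e}[q_j]\to[d_e]$. Let $T_v$ be the indicator function
  of the tuples $(\iota_e(x|_{J_e}))_{e\in\delta(v)}$ with $x\in\prod_j[q_j]$. In a
  non-zero term of the contraction, the $j$th coordinate is constant along $P_j$.
  The non-zero terms are therefore indexed by the $R$ tuples $x$, and $x$ can be
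  read off from either the row or the column.
\end{proof}

\subsection{Sectors}

Now give each path $P_j$ a finite non-empty set $\Theta_j$ of \emph{labels}. A
\emph{sector} is a tuple $\theta\in\prod_j\Theta_j$. An edge $e$ sees only its
restriction to $J_e$, which lies in $\Theta_e=\prod_{j\in J_e}\Theta_j$. If $J_e$
is empty, then $\Theta_e$ has one element.

\begin{lemma}\label{lem:sectors}
  Suppose that $d_e=\sum_{\theta\in\Theta_e}d_e(\theta)$ for every edge $e$, where
  the $d_e(\theta)$ are integers that are non-negative on source edges and
  positive on all other edges. For a sector $\theta$, put
  $d^\theta_e=d_e(\theta|_{J_e})$. If $(G,d^\theta)$ is injective for every sector
  in which all $d^\theta_e$ are positive, then $(G,d)$ is injective.
\end{lemma}

\begin{proof}
  Partition $[d_e]$ into blocks of sizes $d_e(\theta)$, indexed by $\Theta_e$. Call
  an assignment \emph{graded} if each $T_v$ vanishes unless, for every path $P_j$
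  through $v$, the two edges of $P_j$ at $v$ carry the same $j$th label. Graded
  assignments form a vector space. At a vertex $v$, they consist of one
  unconstrained tensor for each labelling of the paths through $v$.

  In a non-zero term of the contraction of a graded assignment, the $j$th label is
  constant along $P_j$. Every path has an edge at $s$ and an edge at $t$, so every
  row and every column determines a sector. Hence
  $M(T)=\bigoplus_\theta M^\theta(T)$. If $d^\theta$ vanishes on a source edge,
  then the block $M^\theta(T)$ has no columns. Otherwise it is the contraction of
  an assignment of $(G,d^\theta)$, and this assignment depends linearly and
  surjectively on $T$. Injectivity of each block is thus a non-empty Zariski-open
  condition on graded assignments. Finitely many such conditions can be satisfied
  simultaneously.
\end{proof}

\begin{remark}
  Different sectors share tensors. The hypothesis nevertheless lets us choose
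  unrelated tensors for each sector, and this freedom is what we exploit below.
  Combining direct sums with genericity is a familiar device, used for instance
  for secant varieties \cite{AOP09} and for the quantum local lemma \cite{HLSZ19}.
\end{remark}

\section{The Case of Large Bond Dimension}\label{sec:large}

Lemma~\ref{lem:wiring} realises an integer flow by sending one qubit along each of
its paths. We now extend this to flows with $r$ binary digits after the point. As
in Cohen's flow rounding \cite{Coh95}, we treat the digits from the least
significant one upwards and use a parity condition. Rather than rounding a digit
away, we pass to sectors in which it is zero.

Until the proof of Theorem~\ref{thm:main}, fix an integer $r\geq5$ and put
\[
  \tau=2^{-r},\qquad \kappa=5\tau,\qquad L=6r,\qquad Y=9r.
\]
Note that $r\kappa\leq1$. For $i\in[r]$, let $m_i=\lceil 2r/i\rceil+1$. Let
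$\mu_i=m_1\cdots m_i$, with $\mu_0=1$. Then
\begin{equation}\label{eq:mu}
  \mu_i\leq\mu_r\leq\prod_{j=1}^r\frac{2(r+j)}{j}=2^r\binom{2r}{r}\leq2^{3r}.
\end{equation}

\subsection{Labels and Paths}

Our labels will be real numbers. The label $\theta$ lowers the flow along its path
by $\theta$, so it accounts for a fraction $2^{-\theta}$ of the dimension. For a
list $\Theta$ of real numbers, write
$\sigma(\Theta)=\sum_{\theta\in\Theta}2^{-\theta}$. Repeated entries of a list
count as different labels. We need $\sigma(\Theta)$ to be close to $1$.

\begin{lemma}\label{lem:labels}
  Let $i\in[r]$ and $\gamma=2^{-i}$. There are lists $\Theta^-$ and $\Theta^+$,
  each consisting of at most $m_i$ odd multiples of $\gamma$ in $(0,r+1)$, such
  that
  \[
    \log\sigma(\Theta^-)\leq0\leq\log\sigma(\Theta^+)
    \qquad\text{and}\qquad
    \log\sigma(\Theta^+)-\log\sigma(\Theta^-)\leq\kappa.
  \]
\end{lemma}

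\begin{proof}
  Start with $u=1$. While $u>\tau$, let $\theta$ be the smallest odd multiple of
  $\gamma$ with $2^{-\theta}\leq u$, append it to $\Theta^-$, and subtract
  $2^{-\theta}$ from $u$. We have $\theta>0$ because $u\leq1$. By minimality,
  $2^{-\theta}>2^{-2\gamma}u>\tau/2$, so $\theta<r+1$. Each step multiplies $u$ by
  at most $1-2^{-2\gamma}$. This factor equals $1/2$ for $i=1$ and is at most
  $2^{1-i}$ in general, so it is always at most $2^{-i/2}$. The process therefore
  stops after at most $\lceil 2r/i\rceil$ steps, with
  $1-\tau\leq\sigma(\Theta^-)\leq1$.

  Obtain $\Theta^+$ by appending $r-\gamma$ to $\Theta^-$. Since
  $\tau\leq2^{\gamma-r}\leq2\tau$, we get $1\leq\sigma(\Theta^+)\leq1+2\tau$.
  Finally, $\log(1+2\tau)\leq3\tau$ and $-\log(1-\tau)\leq2\tau$.
\end{proof}

Next we choose the paths. They must have the right parity on every edge. They must
also follow the current flow wherever it is large, and the errors
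$\log\sigma(\Theta^\pm)$ must not add up on edges that are used by many paths.

\begin{lemma}\label{lem:paths}
  Let $i\in[r]$ and $\gamma=2^{-i}$. Let $f$ be a flow with values in $\gamma\Z$
  such that $f_e\geq L$ on all source edges. Then there is an integer flow $n$ with
  \begin{equation}\label{eq:n}
    n_e\equiv f_e/\gamma \pmod 2
    \qquad\text{and}\qquad
    |n_e-f_e/L|<2
    \qquad\text{for all } e.
  \end{equation}
  It can be written as $n=z+P_1+\dots+P_k$, where $z$ is a sum of cycles avoiding
  $s$, the $P_j$ are $s$-$t$-paths, and all of these cycles and paths follow the
  direction of $n$. Moreover, one can choose $\Theta_j\in\{\Theta^-,\Theta^+\}$
  such that
  \begin{equation}\label{eq:balance}
    2^{-\kappa}\leq\prod_{j\in J_e}\sigma(\Theta_j)\leq2^{\kappa}
    \qquad\text{for all } e.
  \end{equation}
\end{lemma}

\begin{proof}
  Round the flow $(f/L-f/\gamma)/2$ to an integer flow $h$ by (F3), and let
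  $n=f/\gamma+2h$. This satisfies \eqref{eq:n}. On source edges we have $n_e>-1$,
  so $n_e\geq0$. Remove cycles that follow the remaining flow until none is left.
  This gives $n=z+a$, where $a$ is acyclic and the removed cycles avoid $s$.

  Write $\ell^\pm=\log\sigma(\Theta^\pm)$, and choose $p\in[0,1]$ with
  $p\ell^++(1-p)\ell^-=0$. Round $pa$ to an integer flow $a^+$ and let
  $a^-=a-a^+$. Both $a^+_e$ and $a^-_e$ lie between $0$ and $a_e$. Hence $a^+$ and
  $a^-$ are acyclic, and by (F2) they are sums of $s$-$t$-paths. Give the list
  $\Theta^\pm$ to the paths of $a^\pm$. Then
  \[
    \sum_{j\in J_e}\log\sigma(\Theta_j)
    =|a^+_e|\,\ell^++|a^-_e|\,\ell^-
    =\bigl(|a^+_e|-p|a_e|\bigr)(\ell^+-\ell^-),
  \]
  which has absolute value at most $\kappa$.
\end{proof}

\subsection{Removing the Digits}

An edge with flow $y$ should need a dimension of about $2^{|y|}$. In sectors of
very small weight, however, the flow on an edge may drop to zero or change its
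sign, and the edge must still carry the labels. We pay for this from a
\emph{reserve}
\[
  K_i(y)=i\,2^{Y+2}\,\mu_i^{\nu(y)},
  \qquad\text{where}\qquad
  \nu(y)=2+\frac{\max\{|y|,Y\}}{L}.
\]
By \eqref{eq:mu}, the reserve grows at most like $2^{|y|/2}$ as a function of $y$.
It does not depend on the graph.

\begin{proposition}\label{prop:digits}
  Let $0\leq i\leq r$, and let $f$ be a flow with values in $2^{-i}\Z$. Suppose
  that the tensor network $(G,d)$ satisfies
  \begin{align}
    d_e&\leq2^{f_e-i\kappa}-K_i(f_e)
      &&\text{on all source edges,}\label{eq:demand}\\
    d_e&\geq2^{|f_e|+i\kappa}+K_i(f_e)
      &&\text{on all other edges.}\label{eq:supply}
  \end{align}
  Then $(G,d)$ is injective.
\end{proposition}

\begin{proof}
  We use induction on $i$. For $i=0$ the reserve vanishes, and \eqref{eq:demand}
  gives $f_e\geq0$ on source edges. By Lemma~\ref{lem:basic}, we may assume that
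  $d_e=2^{f_e}$ on these edges. The paths given by (F2), each with $q_j=2$, form a
  wiring of rank $2^{\val f}$. This is the dimension of the source space, so
  Lemma~\ref{lem:wiring} applies.

  Let $i\geq1$ and $\gamma=2^{-i}$. On a source edge, \eqref{eq:demand} and
  $d_e\geq1$ give $2^{f_e}>K_i(f_e)\geq2^Y$, so $f_e\geq L$. Take $n$, $z$, $P_j$,
  and $\Theta_j$ from Lemma~\ref{lem:paths}.

  \smallskip\noindent\emph{The sectors.}
  For each sector $\theta$, define the flow
  \[
    f^\theta=f-\gamma z-\sum_{j=1}^k\theta_jP_j.
  \]
  All $\theta_j/\gamma$ are odd, so $f^\theta/\gamma\equiv f/\gamma-n\equiv0$
  modulo $2$. Thus $f^\theta$ takes values in $2^{-(i-1)}\Z$. The entry
  $f^\theta_e$ depends only on $\theta|_{J_e}$, so for $\theta\in\Theta_e$ we may
  define
  \[
    d_e(\theta)=
    \begin{cases}
      \max\bigl\{0,\bigl\lfloor2^{f^\theta_e-(i-1)\kappa}
        -K_{i-1}(f^\theta_e)\bigr\rfloor\bigr\}
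        &\text{on source edges,}\\[3pt]
      \bigl\lceil2^{|f^\theta_e|+(i-1)\kappa}+K_{i-1}(f^\theta_e)\bigr\rceil
        &\text{on other edges.}
    \end{cases}
  \]
  By the induction hypothesis for $f^\theta$, the network $(G,d^\theta)$ is
  injective whenever all of its dimensions are positive. Put
  $\tilde d_e=\sum_{\theta\in\Theta_e}d_e(\theta)$. By Lemmas~\ref{lem:sectors}
  and~\ref{lem:basic}, it suffices to show that $\tilde d_e\geq d_e$ on source
  edges and $\tilde d_e\leq d_e$ on all others.

  \smallskip\noindent\emph{The flow on one edge.}
  Fix an edge $e$ and let $y=f_e$ and $\nu=\nu(y)$. If $e$ is not a source edge, we
  may reverse its orientation, so we assume $y\geq0$ in all cases. Exactly $|n_e|$
  of the paths and cycles use $e$, and each of them changes the flow by at most
  $r+1$. By \eqref{eq:n}, we have $|n_e|<y/L+2\leq\nu$, and hence
  $|\Theta_e|\leq m_i^\nu$.

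  Suppose first that $y\geq L$, which includes all source edges. Then \eqref{eq:n}
  gives $0\leq n_e\leq3y/L=y/(2r)$. All paths and cycles through $e$ therefore
  lower the flow, and together they lower it by at most $y$. So
  \[
    0\leq f^\theta_e\leq y-\sum_{j\in J_e}\theta_j.
  \]
  On source edges the second inequality is an equality, since the cycles avoid $s$.
  Summing over $\Theta_e$ and using \eqref{eq:balance}, we obtain
  \begin{equation}\label{eq:large}
    \sum_{\theta\in\Theta_e}2^{|f^\theta_e|}\leq2^{y+\kappa},
    \qquad\text{and on source edges}\qquad
    \sum_{\theta\in\Theta_e}2^{f^\theta_e}\geq2^{y-\kappa}.
  \end{equation}
  Suppose next that $y<L$. Then $|n_e|\leq2$, so $|f^\theta_e|\leq L+2(r+1)\leq Y$.
  Since $(i-1)\kappa\leq1$, we get
  \begin{equation}\label{eq:small}
    \sum_{\theta\in\Theta_e}2^{|f^\theta_e|+(i-1)\kappa}\leq m_i^\nu\,2^{Y+1}.
  \end{equation}
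  In both cases $\nu(f^\theta_e)\leq\nu$, and hence
  $K_{i-1}(f^\theta_e)\leq K_{i-1}(y)$.

  \smallskip\noindent\emph{The dimensions.}
  The definition of the reserve gives
  \[
    m_i^\nu\bigl(K_{i-1}(y)+2^{Y+1}+1\bigr)
    \leq(i-1)2^{Y+2}\mu_i^\nu+2^{Y+2}\mu_i^\nu=K_i(y).
  \]
  On a source edge, \eqref{eq:large} and \eqref{eq:demand} now yield
  \[
    \tilde d_e\geq2^{y-i\kappa}-m_i^\nu\bigl(K_{i-1}(y)+1\bigr)
    \geq2^{y-i\kappa}-K_i(y)\geq d_e.
  \]
  On any other edge, \eqref{eq:large} or \eqref{eq:small}, followed by
  \eqref{eq:supply}, yields
  \[
    \tilde d_e\leq2^{y+i\kappa}+m_i^\nu\bigl(K_{i-1}(y)+2^{Y+1}+1\bigr)
    \leq2^{y+i\kappa}+K_i(y)\leq d_e.\qedhere
  \]
\end{proof}

\subsection{From Flows to Cuts}

Classical duality turns Proposition~\ref{prop:digits} into a statement about cuts.
Let $\eta=(5r+3)\tau$, and note that $\eta<1$.

\begin{proposition}\label{prop:exact}
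  Suppose that $d_e\geq2^{36r}$ for all $e$, and that $A$ is a cut with
  \begin{equation}\label{eq:gap}
    \log\capa_d(B)-\log\capa_d(A)\geq\eta\,|\delta(A)\sd\delta(B)|
    \qquad\text{for all cuts } B.
  \end{equation}
  Then $\QMF(G,d)=\capa_d(A)$.
\end{proposition}

\begin{proof}
  First let $A=\{s\}$, in which case we must show that the network is injective.
  Write $w_e=\log d_e$. Give the capacity $w_e+\eta$ to each source edge and the
  capacity $w_e-\eta$ to each other edge. Condition \eqref{eq:gap} says that
  $\{s\}$ is a minimum cut for these capacities. By (F1), there is a flow $g$ that
  respects them and saturates all source edges. Applying (F3) to $g/\tau$ gives a
  flow $f$ with values in $\tau\Z$ and $|f_e-g_e|<\tau$. Thus
  \[
    f_e-r\kappa\geq w_e+2\tau\quad\text{on source edges,}
    \qquad
    |f_e|+r\kappa\leq w_e-2\tau\quad\text{on other edges.}
  \]
  On every edge, $\max\{|f_e|,Y\}\leq w_e+2$. By \eqref{eq:mu} and $w_e\geq36r$,
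  \[
    K_r(f_e)\leq r\,2^{9r+2}\,2^{6r+(w_e+2)/2}
    =8r\,2^{15r-w_e/2}\,d_e\leq8r\,2^{-3r}d_e\leq\tau d_e.
  \]
  Since $2^{2\tau}\geq1+\tau$ and $2^{-2\tau}\leq1-\tau$, conditions
  \eqref{eq:demand} and \eqref{eq:supply} hold with $i=r$. The network is injective
  by Proposition~\ref{prop:digits}.

  Now let $A$ be arbitrary. The cuts of $G/A$ correspond to the cuts $B\supseteq A$
  of $G$, so by the first part $M_{G/A}$ can be made injective. The cuts of $G/A^c$
  correspond to the cuts $B\subseteq A$. Exchanging source and sink transposes the
  contraction, so the first part also shows that $M_{G/A^c}$ can be made
  surjective. By Lemma~\ref{lem:basic}, the two choices are independent, and the
  resulting contraction has rank $\capa_d(A)$. No larger rank is possible.
\end{proof}

It remains to choose $r$, and to create a stable cut when there is none.

\thmmain*

\begin{proof}
  Let $r=\lfloor(\log D-1)/36\rfloor$. Then $D/2\geq2^{36r}$ and
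  $\eta=O(D^{-1/36}\log D)$. Choose $D_0$ such that $D\geq D_0$ implies $r\geq5$
  and $2\eta+1/D\leq\epsilon\leq1/2$.

  Since $\log(1+\epsilon)\geq\epsilon\geq\eta$, an $\epsilon$-stable cut satisfies
  \eqref{eq:gap}. This proves (ii).

  For (i), the upper bound is in Lemma~\ref{lem:basic}. For the lower bound, let
  $A$ be a cut that minimises $\sum_{e\in\delta(A)}(\log d_e-\eta)$. Put
  $d'_e=\lfloor2^{-2\eta}d_e\rfloor$ for $e\in\delta(A)$, and $d'_e=d_e$ otherwise.
  For all $e$, we have
  \[
    d'_e\geq(1-2\eta-1/D)\,d_e\geq(1-\epsilon)d_e\geq D/2.
  \]
  Given a cut $B$, let $E_1=\delta(B)\setminus\delta(A)$ and
  $E_2=\delta(A)\setminus\delta(B)$. By the choice of $A$,
  \[
    \log\capa_{d'}(B)-\log\capa_{d'}(A)
    \geq\sum_{e\in E_1}\log d_e-\sum_{e\in E_2}\log d_e+2\eta|E_2|
    \geq\eta|E_1|-\eta|E_2|+2\eta|E_2|.
  \]
  So $A$ satisfies \eqref{eq:gap} for $d'$. By monotonicity and
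  Proposition~\ref{prop:exact},
  \[
    \QMF(G,d)\geq\QMF(G,d')=\capa_{d'}(A)\geq\QMC\bigl(G,(1-\epsilon)d\bigr).
    \qedhere
  \]
\end{proof}

The theorem can also be read as a bound on the ratio of max-flow to min-cut.

\begin{corollary}\label{cor:ratio}
  In the setting of Theorem~\ref{thm:main}, we have
  \[
    \frac{\QMF(G,d)}{\QMC(G,d)}\geq(1-\epsilon)^k,
    \qquad\text{where}\qquad
    k=\min\left\{|E|,\frac{\log\QMC(G,d)}{\log(D/2)}\right\}.
  \]
  In particular, $\QMF(G,d)\geq\QMC(G,d)^{1-\epsilon}$.
\end{corollary}

\begin{proof}
  Let $A$ be a minimum cut for $(1-\epsilon)d$. Its relaxed cost is at least
  $(D/2)^{|\delta(A)|}$ and at most $\QMC(G,d)$, so $|\delta(A)|\leq k$. The
  relaxed cost is therefore at least $(1-\epsilon)^k\QMC(G,d)$. For the last claim,
  use $-\log(1-\epsilon)\leq2\epsilon$ and $\log(D/2)\geq2$.
\end{proof}

On a fixed graph, the ratio thus tends to $1$ whenever the smallest bond dimension
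tends to infinity. Along the rays $n\mapsto nd$, this is the asymptotic statement
of \cite{Yu21}. The ratio also tends to $1$ on graphs of unbounded size, provided
that $\log\QMC(G,d)=o(D^{1/40})$.

\section{Examples}\label{sec:examples}

We first show that the stability hypothesis is typically satisfied. We then show
that it cannot be weakened by more than a change of exponent. Finally, we compare
the theorem with what wirings alone can achieve.

\subsection{Random Bond Dimensions}

The next proof follows that of the isolation lemma \cite{MVV87}.

\begin{proposition}
  Let $N$ be larger than an absolute constant and let $G$ be any graph with a
  source and a sink. If the $d_e$ are independent and uniform in $[N]$, then
  $\QMF(G,d)=\QMC(G,d)$ with probability at least $1-4|E|^2N^{-1/41}$.
\end{proposition}

\begin{proof}
  Take $D=N^{40/41}$, so that $\epsilon=N^{-1/41}$. Each $d_e$ is smaller than $D$
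  with probability at most $\epsilon$.

  Consider an edge $e$ that lies in $\delta(B)$ for some but not all cuts $B$. Call
  it \emph{ambiguous} if the smallest capacities of cuts with and without $e$
  differ by a factor of less than $(1+\epsilon)^{|E|}$. Given the other dimensions,
  the ratio of these two capacities is proportional to $d_e$. Since
  $(1+\epsilon)^{-2|E|}\geq1-2|E|\epsilon$, ambiguity confines $d_e$ to a
  subinterval of $(0,N]$ of length at most $2|E|\epsilon N$. This has probability
  at most $2|E|\epsilon+1/N\leq(2|E|+1)\epsilon$.

  Hence, with probability at least $1-4|E|^2\epsilon$, all dimensions are at least
  $D$ and no edge is ambiguous. In that case, let $A$ be a minimum cut. Any cut $B$
  with $\delta(B)\neq\delta(A)$ disagrees with $A$ on some edge, so
  $\capa_d(B)\geq(1+\epsilon)^{|E|}\capa_d(A)$. Thus $A$ is $\epsilon$-stable.
\end{proof}

\subsection{The Bridge Graph}

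The bridge graph has inner vertices $u,v$ and edges $su,ut,sv,vt,uv$. Its max-flow
was computed for most bond dimensions by Gesmundo, Lysikov, and Steffan
\cite{GLS24}. The rank defect below is an instance of their formula, for which we
include a direct argument.

\begin{proposition}\label{prop:bridge}
  For every integer $D\geq2$, there is a network with all bond dimensions at least
  $D$ for which both (i) and (ii) of Theorem~\ref{thm:main} fail with
  $\epsilon=1/(30D^2)$.
\end{proposition}

\begin{proof}
  Take the bridge graph with
  \[
    d_{su}=2D,\qquad d_{ut}=2D^2-1,\qquad d_{sv}=3D^2-2,\qquad d_{vt}=3D,
    \qquad d_{uv}=D.
  \]
  The cut $\{s\}$ has capacity $6D^3-4D$, and the three other cuts have capacity at
  least $6D^3-3D$. The quotient is at least $1+1/(6D^2)\geq(1+\epsilon)^4$, and
  $|\delta(s)\sd\delta(B)|\leq4$ for every cut $B$. So $\{s\}$ is
  $\epsilon$-stable. Every cut has at most three edges, which gives
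  \[
    \QMC\bigl(G,(1-\epsilon)d\bigr)\geq(1-3\epsilon)(6D^3-4D)>6D^3-5D.
  \]
  It suffices to show that the kernel of every contraction has dimension at least
  $D$.

  Write $H_e=\C^{d_e}$. View the tensors as maps
  $T_u\colon H_{su}\otimes H_{uv}\to H_{ut}$ and
  $T_v\colon H_{sv}\to H_{uv}\otimes H_{vt}$, so that
  $M(T)=(T_u\otimes I)(I\otimes T_v)$. If $T_v$ is not injective, the kernel has
  dimension at least $2D$. Otherwise the image of $T_v$ has codimension $2$. The
  condition $H_{uv}\otimes y\subseteq\operatorname{im}T_v$ then imposes at most
  $2D$ linear equations on $y\in H_{vt}$, so it holds on a subspace of dimension at
  least $D$. By counting dimensions, $T_u$ annihilates some $x\neq0$. For every $y$
  in that subspace, $x\otimes y$ lies in the image of $I\otimes T_v$ and in the
  kernel of $T_u\otimes I$.
\end{proof}

\subsection{The Reach of Wirings}

Theorem~\ref{thm:main} controls the rank of the contraction but not its singular
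values. For the assignment of Lemma~\ref{lem:wiring}, all non-zero singular values
are equal. A wiring of rank $R$ thus produces entanglement entropy at least
$\log R$ between source and sink. It also gives a teleportation protocol
\cite{Yu21}. Wirings already achieve a vanishing loss per cut edge on all graphs,
at a slower rate. The last step of the proof, which treats one prime at a time, is
taken from \cite{Yu21}.

\begin{proposition}\label{prop:wirings}
  Let $D$ be larger than an absolute constant and let
  $\epsilon'=2^{-\sqrt{\log D}/4}$. Every network with all bond dimensions at least
  $D$ has a wiring of rank at least $\QMC(G,(1-\epsilon')d)$.
\end{proposition}

\begin{proof}
  We may assume that $\delta(A)$ is non-empty for all cuts, as otherwise the empty
  wiring suffices. Let $r+1=\lfloor\sqrt{(\log D)/12}\rfloor$, and put
  \[
    \rho_i=1+2^{-i}\quad(0\leq i\leq r),\qquad
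    Q=\prod_{i=0}^r2^i(2^i+1),\qquad
    b=\lceil\log Q^2\rceil,\qquad Z=2^bQ^2.
  \]
  Then $\log Z\leq2b\leq4(r+1)^2$, so $Z^3\leq D$. Let $\xi=\log\rho_r$, and let
  $g$ be a maximum flow for the capacities $\log d_e-\xi$.

  By (F3), round $g$ to an integer flow times $\log Z$. Round the remainder to an
  integer flow times $\log\rho_0$, the next remainder to an integer flow times
  $\log\rho_1$, and so on. We obtain integer flows $n,n^{(0)},\dots,n^{(r)}$ such
  that the numbers
  \[
    x_e=Z^{n_e}y_e,\qquad y_e=\prod_{i=0}^r\rho_i^{\,n^{(i)}_e},
  \]
  satisfy $|\log x_e-g_e|<\xi$ and $\val(\log x)>\val g-\xi$. Here
  $|n^{(0)}_e|\leq2b$, and $|n^{(i)}_e|\leq2$ for $i\geq1$ because
  $\rho_{i-1}\leq\rho_i^2$.

  Call the product of the numerator and denominator of a positive rational number
  its \emph{height}. The height of $y_e$ divides $2^{2b}Q^2$ and hence $Z^2$. If
  $|n_e|\geq2$, then $x_e$ or $1/x_e$ is an integer, so the height of $x_e$ is
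  $2^{|\log x_e|}\leq d_e$. If $|n_e|\leq1$, then it is at most $Z^3\leq d_e$.

  For each prime $p$, the exponents of $p$ in the $x_e$ form an integer flow.
  Decompose it by (F2), direct the resulting paths from $s$ to $t$, and give each
  of them the dimension $p$. The height bound shows that all these paths together
  form a wiring. Its rank is at least
  \[
    2^{\val(\log x)}\geq2^{-\xi}\QMC(G,2^{-\xi}d)\geq\QMC(G,2^{-2\xi}d).
  \]
  Finally, $2^{-2\xi}\geq1-2^{2-r}\geq1-\epsilon'$ for large $D$.
\end{proof}

It follows that the maximal entanglement entropy of the network lies between
$\log\QMC(G,(1-\epsilon')d)$ and $\log\QMC(G,d)$. On the other hand, no wiring
argument can prove Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:ladder}
  For every large integer $D$, there is a network with all bond dimensions in
  $[D,2D]$ such that $\QMF(G,d)\geq(1-2D^{-1/40})\QMC(G,d)$, while every wiring has
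  rank at most $(1-D^{-O(1/\log\log D)})\QMC(G,d)$.
\end{proposition}

\begin{proof}
  Take a ladder. Its two rails are $s$-$t$-paths whose edges are indexed by
  $a=D,\dots,2D$, and corresponding inner vertices are joined by rungs of dimension
  $D$. The edge with index $a$ has dimension $a$ in the upper rail and
  $\lceil2D^2/a\rceil$ in the lower rail. Every cut meets both rails. A cut with
  only two edges contains no rung, so it consists of the two edges with the same
  index. Cuts with more edges have capacity at least $(D/2)^3$, even after
  relaxation. Hence $\QMC(G,d)=2D^2$, and Theorem~\ref{thm:main} gives the lower
  bound.

  Consider a wiring of rank $R=(1-\zeta)2D^2$. Each of its paths uses exactly one
  of the two edges with index $a$. So $R=xy$ for integers $x\leq a$ and
  $y\leq(1+1/D)2D^2/a$. It follows that $x\geq(1-\zeta-1/D)a$, and thus
  $0\leq a-x\leq2D\zeta+2$. Each divisor $x$ of $R$ can serve at most $2D\zeta+3$
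  of the $D+1$ indices. Since $R\leq2D^2$, it has at most $D^{O(1/\log\log D)}$
  divisors \cite[Theorem 317]{HW08}. Therefore $\zeta\geq D^{-O(1/\log\log D)}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that the obstructions to the max-flow min-cut theorem for tensor
networks do not build up with the size of the network. If all bond dimensions are
large, the loss is polynomially small on each edge of a cut, and there is no loss
at all if the minimum cut is stable. By Lemma~\ref{lem:basic}, these ranks are
attained by generic tensors. They therefore hold almost surely for independent
Gaussian tensors.

We have not determined the best exponent, which lies between $1/40$ and $2$, and
we have made no attempt to optimise $D_0$. The results of \cite{GLS24} on the
bridge graph are governed by $\lambda(d)=(d+\sqrt{d^2-4})/2$, which is close to
$d-1/d$. It is natural to ask whether $\QMC(G,\lambda(d))\leq\QMF(G,d)$ holds for
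all networks with bond dimensions at least $2$. This would also make the
relaxation of an edge depend on its own dimension, rather than on the smallest
dimension in the network. Our argument does not give this, because an edge of
small dimension cannot carry the labels that remove fine digits elsewhere.

Two further questions concern stronger requirements on the tensors. The first is
whether the maximal entanglement entropy obeys a bound with polynomially small
$\epsilon$. By Proposition~\ref{prop:ladder}, this would need more than wirings.
The second is whether a bound that is uniform in the graph survives when all
vertices carry the same tensor, as in the original conjecture of \cite{CFW10}.

\end{document}
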